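\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\rh}{\mathrm h}
\newcommand{\eqdefa}{\overset{\rm def}{=}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{$\bullet$ #1}\par\smallskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for 2-D anisotropic inhomogeneous NS]
{Short proofs of global well-posedness for 2-D anisotropic Navier-Stokes equations with variable density}
\author{Claude}
\date{Autonomous unpublished manuscript}

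\begin{abstract}
We give short proofs of the two global well-posedness theorems of Abidi, Gui and Zhang for two-dimensional inhomogeneous incompressible flows with anisotropic viscosity. For the system with partial dissipation on $\R^2$, we obtain the time-weighted estimates without using the pressure, and we prove uniqueness without assuming an energy inequality. For the system with horizontal dissipation on $\T\times\R$, we estimate the full solution instead of splitting it into mean and oscillation. A single bootstrap hypothesis then suffices, and the density variation need not be small. Three auxiliary assertions in the original statement of the second theorem are false. We give counterexamples and prove corrected versions.
\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$, velocity $u=(u^1,u^2)$ and pressure $\Pi$ of an inhomogeneous incompressible viscous fluid in a two-dimensional domain $\Om$ obey
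\begin{equation}\label{sys}
\begin{cases}
\p_t\rho+u\cdot\na\rho=0,\qquad (t,x)\in\R^+\times\Om,\\
\rho(\p_tu+u\cdot\na u)+Au+\na\Pi=0,\\
\dv u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
The choice $A=-\Delta$ gives the usual inhomogeneous Navier-Stokes system (INS). We consider two anisotropic choices:
\begin{itemize}
\item (AINS), partial dissipation: $\Om=\R^2$ and $Au=-(\p_2^2u^1,\p_1^2u^2)$;
\item (HINS), horizontal dissipation: $\Om=\T\times\R$, with $\T=\R/\mathbb Z$, and $Au=-\p_1^2u$.
\end{itemize}

For (INS), global weak solutions go back to Kazhikhov \cite{K} and Lions \cite{L}. With a density that is only bounded above and below, Paicu, Zhang and Zhang \cite{PZZ} obtained unique global solutions for $u_0\in H^s(\R^2)$, $s>0$, by time-weighted estimates. Danchin \cite{D} established such estimates for $u_0\in L^2$. Uniqueness for $L^2$ data is due to Hao, Shao, Wei and Zhang \cite{HSWZ}, who found that $t^{1/2}\na u\in L^2(\R^+;L^\infty)$ can replace the usual Lipschitz bound. \v Skondri\'c \cite{S} gave a relative energy proof in the Leray-Hopf class, and Wang \cite{W} treated bounded domains.

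For (HINS) with constant density, Dong, Wu, Xu and Zhu \cite{DWXZ} proved stability and exponential decay of the oscillating part of the velocity; see also Cao and Guo \cite{CG}. For variable density, the global well-posedness of (AINS) and (HINS) is due to Abidi, Gui and Zhang \cite{AGZ}. We know of no other proof of their two theorems, and our aim is to give a simpler one.

We always assume that
\begin{equation}\label{rho0}
0<M_1\le\rho_0\le M_2,
\end{equation}
and we write $D_t=\p_t+u\cdot\na$ and $\om=\curl u=\p_1u^2-\p_2u^1$. A \emph{weak solution} of \eqref{sys} is a pair $(\rho,u)$ with the following properties. First,
\begin{equation}\label{class}
\begin{gathered}
\rho\in C_{\rm w}([0,\infty[;L^\infty),\qquad M_1\le\rho\le M_2,\qquad \p_t\rho+\dv(\rho u)=0,\\
u\in L^\infty(0,T;L^2)\cap L^4(]0,T[\times\Om)\ \text{ for all }T,\qquad \dv u=0.
\end{gathered}
\end{equation}
Second, $\rho(0)=\rho_0$ and
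\begin{equation}\label{weak}
\int_0^T(u\,|\,\rho D_t\phi-A\phi)\,dt=-(\rho_0u_0\,|\,\phi(0))
\end{equation}
for all $T$ and all solenoidal $\phi\in C_c^\infty([0,T[\times\Om)$. By density, \eqref{weak} extends to all solenoidal $\phi\in H^1(0,T;L^2)\cap L^2(0,T;H^2)$ with $\phi(T)=0$.

\medskip
\noindent\textbf{Main results.}

\begin{thm}\label{thm1}
Let $\rho_0$ satisfy \eqref{rho0} and let $u_0\in L^2(\R^2)$ be solenoidal. Then {\rm(AINS)} has exactly one weak solution. It satisfies $u\in C([0,\infty[;L^2)\cap L^2(\R^+;\dot H^1)$ and
\begin{equation}\label{est1}
\begin{split}
&\bigl\|\bigl(u,\ t^{\frac12}\na u,\ t(\na^2u,\na\Pi,D_tu)\bigr)\bigr\|_{L^\infty(\R^+;L^2)}^2
+\|t^{\frac12}\na u\|_{L^2(\R^+;L^\infty)}^2\\
&\qquad+\bigl\|\bigl(\na u,\ t^{\frac12}(\na^2u,\na\Pi,D_tu),\ t\na D_tu\bigr)\bigr\|_{L^2(\R^+;L^2)}^2\le C\|u_0\|_{L^2}^2,
\end{split}
\end{equation}
where $C$ depends only on $M_1$, $M_2$ and an upper bound for $\|u_0\|_{L^2}$.
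\end{thm}

This contains \cite[Theorem 1.1]{AGZ}, where the constant has the same dependence (see Proposition 2.3 there). Our uniqueness class requires neither \eqref{est1} nor an energy inequality.

To state the second result, we set
\begin{gather*}
E_1=\|u_0\|_{H^1},\qquad E_2=\|u_0\|_{H^2},\qquad N_0=\|\p_1u_0\|_{L^2},\qquad N_1=\|\p_1u_0\|_{H^1},\\
R=\|\na\rho_0\|_{L^\infty\cap\dot H^1}=\|\na\rho_0\|_{L^\infty}+\|\na^2\rho_0\|_{L^2},\qquad K=E_2+RN_1+R^2N_0.
\end{gather*}
Note that $N_0\le E_1$ and $N_0\le N_1\le E_2$.

\begin{thm}\label{thm2}
There are $\mathfrak c,\gamma\in\,]0,1[$, depending only on $M_1,M_2$, with the following property. Let $\rho_0$ satisfy \eqref{rho0}, let $u_0\in H^2(\T\times\R)$ be solenoidal, and assume that $R<\infty$ and
\begin{equation}\label{small}
\eta\eqdefa E_1(1+E_2)(1+R)^2\le\mathfrak c.
\end{equation}
Then {\rm(HINS)} has exactly one weak solution such that
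\[
u\in C([0,\infty[;H^2),\qquad \rho\in C([0,\infty[;L^\infty\cap\dot H^2),\qquad\na\rho\in C_{\rm w}([0,\infty[;L^\infty).
\]
If $\na\rho_0$ is uniformly continuous, then $\na\rho\in C([0,\infty[;L^\infty)$. Moreover,
\begin{gather}
\sup_{t\ge0}e^{8\gamma t}\|\p_1u\|_{L^2}^2+\int_0^\infty e^{8\gamma t}\|(\p_1u,\p_1^2u,\p_tu,\na\Pi)\|_{L^2}^2\,dt\lesssim N_0^2,\label{estA}\\
\sup_{t\ge0}e^{6\gamma t}\|\p_1\om\|_{L^2}^2+\int_0^\infty e^{6\gamma t}\|(\p_1\om,\p_1^2\om,\p_t\om)\|_{L^2}^2\,dt\lesssim N_1^2+N_0^2(R^2+E_2^2),\label{estB}\\
\|\na\rho(t)\|_{L^\infty}\le2\|\na\rho_0\|_{L^\infty}e^{\gamma t/4},\qquad
\|\na\rho(t)\|_{L^\infty\cap\dot H^1}\le2R(1+CKt)e^{\gamma t/4},\label{estC}\\
\sup_{t\ge0}\|u\|_{H^2}^2+\int_0^\infty\bigl(\|\p_1u\|_{H^2}^2+\|\p_tu\|_{H^1}^2\bigr)\,dt\lesssim K^2.\label{estD}
\end{gather}
\end{thm}

\begin{rmk}\label{rmk1}
Let $f_{\neq}=f-\int_\T f\,dx_1$. The hypothesis of \cite[Theorem 1.2]{AGZ} is
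\begin{equation}\label{old}
\|\rho_{0,\neq}\|_{L^\infty}+E_1\bigl(1+E_2^3+R^3(1+N_1^6)\bigr)\le\mathfrak c.
\end{equation}
It implies $\eta\le4\mathfrak c$, so \eqref{small} is a weaker assumption. The map $f\mapsto f_{\neq}$ is an orthogonal projection and $\p_1f_{\neq}=\p_1f$. Hence, with $c_1=c_2=\gamma$, the left sides of \eqref{estA}, \eqref{estB} and \eqref{estD} control those of the three velocity estimates of that theorem. The right sides there are
\[
N_0^2,\qquad N_1^2+E_1(1+E_2^2+R^2+R^2N_1^2),\qquad E_2^2+E_1^2R^6+R^2(N_1^2+N_1^4).
\]
They control ours, since $N_0\le E_1\le1$ and $R^4N_0^2\le R^2N_1^2+R^6E_1^2$.
\end{rmk}

\begin{rmk}\label{rmk2}
Theorem \ref{thm2} gives every assertion of \cite[Theorem 1.2]{AGZ} except the following three. They are false under \eqref{old}, as we show in Appendix \ref{appB}.
\begin{enumerate}
\item[(a)] $u\in L^2(\R^+;\dot H^1)$. This does hold for $u_{\neq}$, by \eqref{estD} and Poincar\'e's inequality.
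\item[(b)] $\rho\in C([0,\infty[;\dot W^{1,\infty})$. This holds in the weak-$*$ sense, and in norm when $\na\rho_0$ is uniformly continuous.
\item[(c)] $\|\na\rho(t)\|_{L^\infty\cap\dot H^1}\le2Re^{c_1t/2}$. By \eqref{estC}, the $L^\infty$ part always holds, and the whole bound holds when $K$ is small. In general the $\dot H^1$ part needs an additional factor, which \eqref{estC} supplies.
\end{enumerate}
\end{rmk}

\medskip
\noindent\textbf{Challenges and methodology.}
\smallskip

Both proofs rest on Lemma \ref{basic}, which records the result of testing $\rho D_tf+Af=g$ by $f$ and by $\p_tf$. All a priori estimates are made on a Galerkin scheme, so no local existence theory is needed.

For (AINS), we use the observation of \cite{AGZ} that $A$ is elliptic on solenoidal fields. The $H^2$ estimate in \cite{AGZ,HSWZ} tests by $D_tu$, which is not solenoidal, and the resulting pressure terms require the div-curl lemma and Hardy-BMO duality. We test by $\p_tu$, as in \cite{PZZ}, but keep $\rho D_tu$ in one piece. This gives the identity \eqref{key}, whose terms are all bounded by powers of $\|D_tu\|_{L^2}$ and $\|\na\p_tu\|_{L^2}$.

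For uniqueness, we measure the difference of the densities in $\dot W^{-1,4}$ with a transported test function, following \cite{HSWZ,CSV,S}; see also \cite{DW}. One differential inequality replaces the logarithmic flow estimate and the integral operator bound of \cite{HSWZ}. We estimate the difference of the velocities with a backward parabolic test function. This device is used in \cite{H,PT} and, with a spectral truncation like ours, in \cite{LQ}.

For (HINS), we keep the idea of \cite{AGZ} that exponential decay of the velocity can offset the growth of $\na\rho$. The simplification is that the mean need not be separated from the oscillation. Indeed
\[
\|u\cdot\na u\|_{L^2}\lesssim\|u\|_{H^1}\|\p_1^2u\|_{L^2},
\]
so the whole acceleration $D_tu$ decays exponentially, however much $\rho$ varies. In the vorticity equation, $\na\rho$ is multiplied only by this acceleration. The estimates then close under the single hypothesis \eqref{boot}.

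\medskip
\noindent\textbf{Notations.} From now on $\|\cdot\|$ and $\|\cdot\|_p$ are the norms of $L^2(\Om)$ and $L^p(\Om)$, and $\|f\|_{H^k}^2=\sum_{j\le k}\|\na^jf\|^2$. We write $(f\,|\,g)=\int_\Om f\cdot g\,dx$, $a(f)=(Af\,|\,f)$ and $\na^\perp=(-\p_2,\p_1)$. The subscript in $C_{\rm w}$ refers to the weak or weak-$*$ topology. Unless stated otherwise, the constants $c$, $C$ and those implicit in $\lesssim$ and $\simeq$ depend only on $M_1,M_2$.

Let $\PP$ be the Leray projector. The orthogonal projector $J_n$ is the Fourier multiplier $\mathbf 1_{|\xi|\le n}$ on scalar functions, and $\mathbf 1_{|\xi|\le n}\PP$ on vector fields. Its range in $L^2$ is $V_n$. Finally, $(\chi_n)$ is a standard sequence of nonnegative mollifiers.

\section{The global well-posedness of the system (AINS)}

We begin with tools that apply to both systems. If $(\rho,u)$ satisfies \eqref{class}, then mollifying and truncating the test function in the continuity equation gives
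\begin{equation}\label{transport}
(\rho\,|\,\theta)\Big|_s^t=\int_s^t(\rho\,|\,D_t\theta)\,d\tau
\qquad\text{if }\theta\in W^{1,1}(s,t;L^1),\ \ \na\theta\in L^{\frac43}(]s,t[\times\Om).
\end{equation}

\begin{lem}\label{basic}
Let $(\rho,u)$ satisfy \eqref{class}. Let $f\in W^{1,\infty}(0,T;V_n)$ and $g\in L^2(0,T;L^2)$ satisfy $J_n(\rho D_tf+Af-g)=0$, where $f$ may be scalar if $A=-\p_1^2$. Then, for some $\kappa=\kappa(M_1,M_2)\in\,]0,1]$,
\begin{gather}
\frac12\frac d{dt}\|\sqrt\rho f\|^2+a(f)=(g\,|\,f),\label{I}\\
\frac d{dt}a(f)+\kappa\|(\p_tf,D_tf,J_nAf)\|^2\le C\|(g,u\cdot\na f)\|^2.\label{II}
\end{gather}
\end{lem}

\begin{proof}
Testing by $f$ and using \eqref{transport} with $\theta=|f|^2$ gives \eqref{I}. Testing by $\p_tf$ gives
\[
\frac12\frac d{dt}a(f)+\|\sqrt\rho\,\p_tf\|^2=(g-\rho u\cdot\na f\,|\,\p_tf).
\]
Since $\|D_tf\|\le\|\p_tf\|+\|u\cdot\na f\|$ and $\|J_nAf\|\le M_2\|D_tf\|+\|g\|$, \eqref{II} follows from Young's inequality.
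\end{proof}

We approximate \eqref{sys} by the classical semi-Galerkin scheme
\begin{equation}\label{scheme}
D_t\rho=0,\qquad J_n(\rho D_tu+Au)=0,\qquad u(t)\in V_n,\qquad(\rho,u)|_{t=0}=(\chi_n*\rho_0,J_nu_0).
\end{equation}
By Lemma \ref{approx}, it has a global smooth solution $(\rho_n,u_n)$. We drop the index $n$ in the a priori estimates, and we put
\[
w\eqdefa D_tu,\qquad b\eqdefa u\cdot\na u,\qquad\text{so that}\quad\p_tu=w-b.
\]

\subsection{Time-weighted energy estimates with bounded density}

In the rest of this section we consider (AINS), and constants may also depend on an upper bound for $\|u_0\|$. We use freely the inequalities $\|f\|_4^2\lesssim\|f\|\|\na f\|$ and $\|f\|_\infty^2\lesssim\|f\|\|\na^2f\|$.

On solenoidal fields, $\PP A$ is the multiplier $(\xi_1^4+\xi_2^4)/|\xi|^2\simeq|\xi|^2$. Hence $a(f)\simeq\|\na f\|^2$ and $\|J_nAf\|\simeq\|\na^2f\|$ for $f\in V_n$. Since $\|u\cdot\na f\|^2\lesssim\|u\|_4^2\|\na f\|\|\na^2f\|$, inequality \eqref{II} yields
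\begin{equation}\label{III}
\frac d{dt}a(f)+c\|(\p_tf,D_tf,\na^2f)\|^2\lesssim\|u\|_4^4\,a(f)+\|g\|^2.
\end{equation}

\begin{prop}[$L^2$ and $H^1$ estimates of $u$]\label{H1}
The solution of \eqref{scheme} satisfies
\[
\sup_{t\ge0}\bigl(\|u\|^2+t\|\na u\|^2\bigr)+\int_0^\infty\bigl(\|\na u\|^2+t\|(\p_tu,w,\na^2u)\|^2\bigr)\,dt\lesssim\|u_0\|^2.
\]
\end{prop}

\begin{proof}
Take $f=u$ and $g=0$. Then \eqref{I} gives the unweighted bounds, and hence $\int_0^\infty\|u\|_4^4\,dt\lesssim\|u_0\|^4$. Multiply \eqref{III} by $t$ and apply Gronwall's inequality.
\end{proof}

\begin{prop}[$\dot H^2$ estimate of $u$]\label{H2}
The solution of \eqref{scheme} satisfies
\[
\sup_{t\ge0}t^2\|(w,\na^2u)\|^2+\int_0^\infty t^2\|\na w\|^2\,dt\lesssim\|u_0\|^2.
\]
\end{prop}

\begin{proof}
Let $W=\|w\|$ and $Z=\|\na\p_tu\|$. The equation gives $\|\na^2u\|\lesssim W$. As $\|u\|\lesssim1$, interpolation gives
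\begin{equation}\label{powers}
\begin{gathered}
\|u\|_\infty+\|\na u\|\lesssim W^{\frac12},\qquad\|\na u\|_4\lesssim W^{\frac34},\qquad\|\na b\|\lesssim W^{\frac32},\\
\|b\|\lesssim W^{\frac12}\|\na u\|\lesssim W,\qquad\|\p_tu\|_4\lesssim W^{\frac12}Z^{\frac12}.
\end{gathered}
\end{equation}
Differentiate $J_n(\rho w+Au)=0$ in time and test by $\p_tu=w-b$. Since $\p_t\rho=-\dv(\rho u)$,
\begin{align*}
(\p_t(\rho w)\,|\,w)&=\frac12\frac d{dt}\|\sqrt\rho w\|^2+(\rho w\,|\,u\cdot\na w),\\
(\p_t(\rho w)\,|\,b)&=\frac d{dt}(\rho w\,|\,b)-(\rho w\,|\,\p_tb).
\end{align*}
With $\Phi\eqdefa\frac12\|\sqrt\rho w\|^2-(\rho w\,|\,b)$, we obtain
\begin{equation}\label{key}
\Phi'+a(\p_tu)=-\bigl(\rho w\,\big|\,u\cdot\na w+u\cdot\na\p_tu+\p_tu\cdot\na u\bigr).
\end{equation}
By \eqref{powers}, $\|\na w\|\lesssim Z+W^{3/2}$, and the right side of \eqref{key} is at most $C(W^{3/2}Z+W^3+W^{9/4}Z^{1/2})$. Young's inequality and \eqref{powers} therefore give
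\[
\Phi'+c\|\na w\|^2\le CW^3,\qquad cW^2-C\|\na u\|^4\le\Phi\le CW^2.
\]
Multiply the first inequality by $t^2$ and integrate. For $S=\sup_{t\le T}tW$, Proposition \ref{H1} gives
\[
S^2+\int_0^Tt^2\|\na w\|^2\,dt\lesssim\sup_{t\le T}t^2\|\na u\|^4+(1+S)\int_0^TtW^2\,dt\lesssim(1+S)\|u_0\|^2.
\]
Young's inequality absorbs $S$ into the left side.
\end{proof}

\subsection{The proof of Theorem \ref{thm1}}\mbox{}

\step{Existence}

By Proposition \ref{H1} and Lemma \ref{approx}, a subsequence of $(\rho_n,u_n)$ converges to a weak solution with $u\in C([0,\infty[;L^2)$ and $\rho w+Au+\na\Pi=0$. The limit inherits the bounds of Propositions \ref{H1} and \ref{H2}, and $\|\na\Pi\|+\|\na^2u\|\lesssim\|w\|$. Since $\PP Au=-\PP(\rho w)$, Mikhlin's multiplier theorem also gives $\|\na^2u\|_4\lesssim\|w\|_4$. By the Gagliardo-Nirenberg inequality,
\[
t\|\na u\|_\infty^2\lesssim t\|\na u\|_4\|\na^2u\|_4\lesssim t\|\na u\|^{\frac12}\|w\|\|\na w\|^{\frac12}\lesssim\|\na u\|^2+t\|w\|^2+t^2\|\na w\|^2.
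\]
This proves \eqref{est1}.

For uniqueness, denote this solution by $(\bar\rho,\bar u)$ and its acceleration by $\bar w$. Let $(\rho,u)$ be any weak solution with the same data, and let $D_t$ refer to $u$. Put $\delta\rho=\rho-\bar\rho$, $\delta u=u-\bar u$ and $Q=\,]0,T[\times\R^2$.

\step{The estimate of $\delta\rho$}

Let $y(t)$ be the supremum of $(\delta\rho(t)\,|\,\psi)$ over all $\psi\in C_c^\infty$ with $\|\na\psi\|_{4/3}\le1$. By density, $|(\delta\rho\,|\,\psi)|\le y\|\na\psi\|_{4/3}$ for all $\psi\in L^1\cap W^{1,4/3}$. Formula \eqref{transport} with $\theta=\psi$ gives
\[
|y(t)-y(s)|\le M_2\int_s^t(\|u\|_4+\|\bar u\|_4)\,d\tau,\qquad y(0)=0.
\]
So $y$ is absolutely continuous and $y(t)=o(t^{3/4})$ as $t\to0$.

For $0<s<t$, the field $\bar u$ is bounded on $[s,t]\times\R^2$ and $\na\bar u\in L^1(s,t;L^\infty)$. Let $\theta$ solve $\p_\tau\theta+\bar u\cdot\na\theta=0$ on $[s,t]$ with $\theta(t)=\psi$. It is Lipschitz with compact support, and $\|\na\theta(\tau)\|_{4/3}\le\exp(\int_s^t\|\na\bar u\|_\infty)\|\na\psi\|_{4/3}$. Applying \eqref{transport} to both solutions gives $(\delta\rho\,|\,\theta)|_s^t=\int_s^t(\rho\,\delta u\,|\,\na\theta)\,d\tau$. Hence
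\[
y(t)\le\exp\Bigl(\int_s^t\|\na\bar u\|_\infty\,d\tau\Bigr)\Bigl(y(s)+M_2\int_s^t\|\delta u\|_4\,d\tau\Bigr),
\]
and so $y'\le\|\na\bar u\|_\infty y+M_2\|\delta u\|_4$ almost everywhere.

Set $z=y/t$. Then $(tz^4)'=-3z^4+4z^3y'$. Using $4t\|\na\bar u\|_\infty\le1+4t^2\|\na\bar u\|_\infty^2$ and Young's inequality, we get
\[
(tz^4)'+z^4\le4t\|\na\bar u\|_\infty^2\,(tz^4)+C\|\delta u\|_4^4.
\]
Since $tz^4\to0$ as $t\to0$, Gronwall's inequality and \eqref{est1} yield, uniformly in $T$,
\begin{equation}\label{z}
\|z\|_{L^4(0,T)}\lesssim\|\delta u\|_{L^4(Q)}.
\end{equation}

\step{The estimate of $\delta u$}

Let $T_0$ be the supremum of the times up to which $\delta u$ vanishes almost everywhere. Suppose that $T_0<T<\infty$. By \eqref{z}, $z=0$ on $]0,T_0]$. We have
\[
\rho D_t\bar u+A\bar u+\na\bar\Pi=G\eqdefa\delta\rho\,\bar w+\rho\,\delta u\cdot\na\bar u.
\]
For $\phi$ admissible in \eqref{weak}, taking $\psi=\bar w\cdot\phi$ above gives
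\[
|(G\,|\,\phi)|\lesssim z\bigl(\|t\na\bar w\|\|\phi\|_4+\|t\bar w\|_4\|\na\phi\|\bigr)+\|\delta u\|_4\|\na\bar u\|\|\phi\|_4.
\]
Apply \eqref{transport} on $[s,T]$ with $\theta=\bar u\cdot\phi$:
\[
\int_s^T(\bar u\,|\,\rho D_t\phi-A\phi)\,dt=-(\rho\bar u\,|\,\phi)(s)-\int_s^T(G\,|\,\phi)\,dt.
\]
As $s\to0$, the boundary term $(\rho\bar u\,|\,\phi)(s)$ tends to $(\rho_0u_0\,|\,\phi(0))$, because $\bar u\cdot\phi\in C([0,T];L^1)$. Subtract the limiting identity from \eqref{weak}. By \eqref{z} and H\"older's inequality,
\begin{equation}\label{dual}
\Bigl|\int_0^T(\delta u\,|\,\rho D_t\phi-A\phi)\,dt\Bigr|\lesssim L(T)\|\delta u\|_{L^4(Q)}\bigl(\|\phi\|_{L^4(Q)}+\|\na\phi\|_{L^2(Q)}\bigr),
\end{equation}
where
\[
L(T)=\|(\na\bar u,t\na\bar w)\|_{L^2(]T_0,T[\times\R^2)}+\|t\bar w\|_{L^4(]T_0,T[\times\R^2)}.
\]
By \eqref{est1}, $L(T)\to0$ as $T\downarrow T_0$.

Given a vector field $F\in C_c^\infty(Q)$, let $\phi_n\in W^{1,\infty}(0,T;V_n)$ solve
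\[
J_nr_n=0,\qquad r_n\eqdefa\rho D_t\phi_n-A\phi_n-F,\qquad\phi_n(T)=0.
\]
This is a linear ODE with bounded coefficients, since $J_n\rho\ge M_1$ on $V_n$. Lemma \ref{basic} applies after reversing time and the sign of $u$. From \eqref{I},
\[
\|\phi_n\|_{L^4(Q)}^2+\|\na\phi_n\|_{L^2(Q)}^2\lesssim\sup_{t\le T}\|\phi_n\|^2+\|\na\phi_n\|_{L^2(Q)}^2\lesssim\|F\|_{L^{4/3}(Q)}\|\phi_n\|_{L^4(Q)}.
\]
From \eqref{III} and Gronwall's inequality, $r_n$ is bounded in $L^2(Q)$. Therefore
\[
\int_0^T(\delta u\,|\,r_n)\,dt=\int_0^T(\delta u-J_n\delta u\,|\,r_n)\,dt\to0.
\]
Taking $\phi=\phi_n$ in \eqref{dual}, letting $n\to\infty$ and varying $F$, we find
\[
\|\delta u\|_{L^4(Q)}\le CL(T)\|\delta u\|_{L^4(Q)}.
\]
For $T$ close to $T_0$ this forces $\delta u=0$ on $Q$, a contradiction. Thus $\delta u=0$ for all times. Then $\delta\rho=0$ by \eqref{z}, and the equation determines $\na\Pi$. \qed

\section{Global well-posedness of (HINS)}

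Now $\Om=\T\times\R$ and $A=-\p_1^2$. Let $\mathcal H$ be the Hilbert space with norm $\|f\|_\rh\eqdefa\|(f,\p_1f)\|$. Poincar\'e's inequality on $\T$ gives $\|\p_1f\|\le\|\p_1^2f\|$. The inequalities \eqref{aniso} below are of the kind used in \cite{DWXZ,AGZ}.

\begin{lem}\label{product}
Whenever the right sides are finite,
\begin{equation}\label{aniso}
\|fg\|\lesssim\|f\|^{\frac12}\|\p_2f\|^{\frac12}\|g\|_\rh,\qquad\|g\|_\infty\lesssim\|g\|_\rh^{\frac12}\|\p_2g\|_\rh^{\frac12}.
\end{equation}
If $v$ is solenoidal, then
\begin{equation}\label{conv}
\|v\cdot\na f\|\lesssim\|v\|_{H^1}\|\p_1^2f\|+\|\p_1^2v\|\|f\|_{H^1}.
\end{equation}
\end{lem}

\begin{proof}
We have $\|fg\|^2\le\int_\T\sup_{x_2}|f|^2\,dx_1\int_\R\sup_{x_1}|g|^2\,dx_2$ and $\|g\|_\infty\lesssim\sup_{x_2}\|g\|_{H^1(\T)}$. So \eqref{aniso} follows from $H^1(\T)\subset L^\infty(\T)$ and the inequality $\sup|h|^2\le2\|h\|_{L^2(\R)}\|h'\|_{L^2(\R)}$, which also holds for Hilbert-valued $h$.

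The horizontal mean of $v^2$ is constant, because $\dv v=0$, and it lies in $L^2(\R)$. So it vanishes. Since also $\p_2v^2=-\p_1v^1$, Poincar\'e's inequality gives $\|v^2\|_\rh+\|\p_2v^2\|_\rh\lesssim\|\p_1^2v\|$. Hence $\|v^2\|_\infty\lesssim\|\p_1^2v\|$, which bounds $v^2\p_2f$. The first inequality of \eqref{aniso} bounds $v^1\p_1f$.
\end{proof}

Let $(\rho,u)$ solve \eqref{scheme}. Regularizing the data does not increase $E_1,E_2,N_0,N_1$ or $R$, so in the a priori estimates we compute these numbers from the regularized data. Set $\gamma=\kappa/32$ and
\begin{gather*}
d_0(t)=\|(\p_tu,w,\p_1^2u)\|,\qquad d_1(t)=\|\na(\p_tu,w,\p_1^2u)\|,\\
X_k=X_k(T)=\|u\|_{L^\infty(0,T;H^k)}+\|\p_1u\|_{L^2(0,T;H^k)},\qquad k=1,2.
\end{gather*}
Our bootstrap hypothesis is
\begin{equation}\label{boot}
X_1X_2\le\delta_0^2,
\end{equation}
where $\delta_0\in\,]0,1[$ is small and depends only on $M_1,M_2$. It implies $X_1\le\delta_0$. In the next two subsections, time norms are taken over $[0,T]$.

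Since $\curl w=D_t\om$, the curl of the momentum equation is
\begin{equation}\label{vort}
J_n\bigl(\rho D_t\om-\p_1^2\om+\na^\perp\rho\cdot w\bigr)=0.
\end{equation}

\subsection{Estimate of $\na\rho$ and decay of $(\p_1u,\p_1\om)$}

\begin{prop}\label{decay}
Assume \eqref{boot}. Then, for $t\le T$,
\begin{gather}
\|\na\rho\|_\infty\le2\|\na\rho_0\|_\infty e^{\gamma t/4},\qquad\|\na\rho\|_{L^\infty\cap\dot H^1}\le2R(1+tX_2)e^{\gamma t/4},\label{rho}\\
e^{4\gamma t}\|\p_1u\|+\|e^{4\gamma t}d_0\|_{L^2_t}\lesssim N_0,\label{d0}\\
e^{3\gamma t}\|\p_1\om\|+\|e^{3\gamma t}d_1\|_{L^2_t}\lesssim B\eqdefa N_1+N_0(R+X_2).\label{d1}
\end{gather}
\end{prop}

\begin{proof}
For $k=1,2$ we have $\int_0^t\|\na^ku\|_\rh\,d\tau\le(t+\sqrt t)X_k$. By \eqref{aniso} and the Cauchy-Schwarz inequality,
\[
\Lambda(t)\eqdefa\int_0^t\|\na u\|_\infty\,d\tau\lesssim(1+t)(X_1X_2)^{\frac12}\le\delta_0(1+t).
\]
So $e^{2\Lambda}\le2e^{\gamma t/4}$ if $\delta_0$ is small. Differentiating $D_t\rho=0$ gives
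\begin{equation}\label{Drho}
|D_t\na\rho|\le|\na u||\na\rho|,\qquad|D_t\na^2\rho|\le2|\na u||\na^2\rho|+|\na^2u||\na\rho|.
\end{equation}
Integrating along the measure-preserving flow of $u$, we get
\[
\|\na\rho\|_\infty\le e^\Lambda\|\na\rho_0\|_\infty,\qquad\|\na^2\rho\|\le e^{2\Lambda}\bigl(\|\na^2\rho_0\|+tX_2\|\na\rho_0\|_\infty\bigr).
\]
This proves \eqref{rho}.

By \eqref{conv}, $\|b\|\lesssim\delta_0d_0$. Thus \eqref{II} with $f=u$ gives, for small $\delta_0$,
\[
\frac d{dt}\|\p_1u\|^2+16\gamma d_0^2\le0.
\]
Since $\|\p_1u\|\le d_0$, multiplying by $e^{8\gamma t}$ and integrating proves \eqref{d0}.

Applying \eqref{conv} to both terms of $\p_ib=u\cdot\na\p_iu+\p_iu\cdot\na u$ gives
\[
\|\na b\|\lesssim\delta_0d_1+X_2d_0.
\]
We also have $u\cdot\na\om=\curl b$ and $\dv w=\dv b$, so that
\[
d_1^2=\|(\p_t\om,D_t\om,\p_1^2\om)\|^2+\|\dv b\|^2.
\]
Apply \eqref{II} to \eqref{vort} and use \eqref{rho}. For small $\delta_0$,
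\[
\frac d{dt}\|\p_1\om\|^2+16\gamma d_1^2\lesssim\bigl(X_2^2+R^2e^{\gamma t/2}\bigr)d_0^2.
\]
Since $\|\p_1\om\|\le d_1$, multiplying by $e^{6\gamma t}$ and using \eqref{d0} proves \eqref{d1}.
\end{proof}

\subsection{Estimate of $\|u\|_{H^1}$ and $\|u\|_{H^2}$}

\begin{prop}\label{bounds}
Assume \eqref{boot}, and \eqref{small} with $\mathfrak c$ small. Then
\[
X_1\lesssim(1+R)E_1,\qquad X_2\lesssim K.
\]
\end{prop}

\begin{proof}
Apply \eqref{I} to $u$ and to $\om$. By \eqref{rho} and \eqref{d0},
\[
X_1^2\lesssim E_1^2+X_1\int_0^T\|\na\rho\|_\infty d_0\,dt\lesssim E_1^2+X_1RN_0.
\]
Hence $X_1\lesssim E_1+RN_0$, which gives the first bound.

Differentiating \eqref{vort}, we obtain $J_n(\rho D_t\p_i\om-\p_1^2\p_i\om+g_i)=0$, where
\[
g_i=\p_i\rho\,\curl w+\na^\perp\rho\cdot\p_iw+\rho\,\p_iu\cdot\na\om+\na^\perp\p_i\rho\cdot w.
\]
The first two terms are bounded in $L^2$ by $C\|\na\rho\|_\infty d_1$. For the other two we use \eqref{aniso} and $|\na u^2|=|\p_1u|$:
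\begin{gather*}
\|\p_iu^1\,\p_1\om\|\lesssim(X_1X_2)^{\frac12}d_1\le d_1,\qquad
\|\p_iu^2\,\p_2\om\|\le\|\p_1u\|_\infty X_2\lesssim(d_0d_1)^{\frac12}X_2,\\
|(\na^\perp\p_i\rho\cdot w\,|\,f)|\le\|\na^2\rho\|\|wf\|\lesssim\|\na^2\rho\|(d_0d_1)^{\frac12}\|f\|_\rh.
\end{gather*}
Together with \eqref{rho}, this gives, for all $f\in\mathcal H$,
\begin{equation}\label{g}
|(g_i\,|\,f)|\lesssim m\|f\|_\rh,\qquad m\eqdefa e^{\gamma t}(1+R)\bigl(d_1+(1+X_2)(d_0d_1)^{\frac12}\bigr).
\end{equation}
Apply \eqref{I} to $f=\p_i\om$. Since $\|e^{-\gamma t}\na\om\|_{L^2_t(\mathcal H)}\lesssim X_2$, we find
\[
X_2^2\lesssim E_2^2+X_1^2+X_2\|e^{\gamma t}m\|_{L^2_t}.
\]
Now use \eqref{d0}, \eqref{d1}, $N_0\le B$ and $X_1\lesssim E_2+B$. The result is
\begin{equation}\label{X2}
X_2\lesssim E_2+(1+R)B+(1+R)(N_0B)^{\frac12}X_2.
\end{equation}
We have $N_0R\le\eta\le1$ and $N_0X_2\le X_1X_2\le1$, so $B\le E_2+2$. It follows that
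\[
(1+R)^2N_0B\le2\eta.
\]
The definition of $B$ also gives $(1+R)B\le2K+\eta X_2$. Thus \eqref{X2} becomes $X_2\lesssim K+\sqrt\eta\,X_2$, and the second bound follows for small $\mathfrak c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\mbox{}

\step{Existence}

The product $X_1X_2$ is continuous in $T$ and equals $E_1E_2\le\eta$ at $T=0$. As long as \eqref{boot} holds, Proposition \ref{bounds} gives
\[
X_1X_2\lesssim(1+R)E_1K\le\eta+\eta^2.
\]
For small $\mathfrak c$ this yields $X_1X_2\le\delta_0^2/2$. So \eqref{boot} holds for all $T$ and $n$. Since $N_0K\le N_0E_2+N_1+N_0R$, we also have
\[
B\lesssim N_1+N_0(R+E_2)\lesssim K.
\]
Lemma \ref{approx} now provides a weak solution, which inherits the bounds of Propositions \ref{decay} and \ref{bounds}. As $\na\Pi=\p_1^2u-\rho w$, these bounds give \eqref{estA}--\eqref{estD}.

\step{Continuity in time}

We work on a bounded time interval. We have $\p_tu\in L^2(H^1)$ and $\p_t\rho=-u\cdot\na\rho\in L^\infty(L^\infty)$. Hence $u\in C(H^1)$ and $\rho\in C(L^\infty)$. Being bounded, $\na\om$ and $\na^2\rho$ are then weakly continuous in $L^2$, and $\na\rho$ is weak-$*$ continuous in $L^\infty$.

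By \eqref{aniso}, $\na u\in L^2(L^\infty)$, so \eqref{Drho} gives $D_t\na^2\rho\in L^2(L^2)$. The limit satisfies \eqref{vort} without $J_n$, whence
\[
D_t\p_i\om=\rho^{-1}(\p_1^2\p_i\om-g_i).
\]
The right side belongs to $L^2(\mathcal H')$, because $\p_i\om\in L^2(\mathcal H)$, $\rho^{-1}$ is bounded and Lipschitz, and the proof of \eqref{g} applies to the limit. Lemma \ref{cont} shows that $\na^2\rho$ and $\na\om$ belong to $C(L^2)$.

Suppose that $\na\rho_0$ is uniformly continuous, and let $\Psi_t$ be the flow of $u$. By \eqref{aniso}, $\na u(t)$ is the uniform limit of its mollifications for almost every $t$. Thus $\na\rho(t)\circ\Psi_t$ solves a linear ODE with time-integrable coefficient in the Banach space of bounded uniformly continuous functions. Since $\Psi_t^{-1}(x)$ is uniformly continuous in $(t,x)$, we get $\na\rho\in C(L^\infty)$.

\step{Uniqueness}

Denote the solution just constructed by $(\bar\rho,\bar u)$ and its acceleration by $\bar w$. Let $(\rho,u)$ be another weak solution with $u\in L^\infty(0,T;H^2)$ and $\na\rho\in L^\infty(0,T;L^\infty)$. By the equations, $\rho$ is Lipschitz in time with values in $L^\infty$, and $\PP(\rho u)$ is Lipschitz in time with values in $L^2$. Since $\PP\rho\ge M_1$ on solenoidal fields, $\p_tu\in L^\infty(0,T;L^2)$ and $u(0)=u_0$.

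The differences $\delta\rho=\rho-\bar\rho$ and $\delta u=u-\bar u$ therefore lie in $W^{1,\infty}(0,T;L^2)$ and vanish at $t=0$. They satisfy
\[
D_t\delta\rho=-\delta u\cdot\na\bar\rho,\qquad\rho D_t\delta u-\p_1^2\delta u+\na\delta\Pi=-\delta\rho\,\bar w-\rho\,\delta u\cdot\na\bar u.
\]
By \eqref{aniso}, $|(\delta\rho\,\bar w\,|\,\delta u)|\lesssim\|\delta\rho\|\|\bar w\|_{H^1}\|\delta u\|_\rh$. Testing the two equations by $\delta\rho$ and $\delta u$ gives
\[
\frac d{dt}\|(\delta\rho,\sqrt\rho\,\delta u)\|^2\lesssim\bigl(1+\|\na\bar\rho\|_\infty+\|\na\bar u\|_\infty+\|\bar w\|_{H^1}^2\bigr)\|(\delta\rho,\sqrt\rho\,\delta u)\|^2.
\]
The coefficient is integrable on $[0,T]$, so the two solutions coincide. \qed

\appendix

\section{Preliminary}

The two lemmas of this appendix are standard. We include their proofs for completeness.

\begin{lem}\label{approx}
For both systems, \eqref{scheme} has a global smooth solution $(\rho_n,u_n)$ with $M_1\le\rho_n\le M_2$. Suppose that, for all $0<s<T$, the sequence $u_n$ is bounded in $L^2(0,T;H^1)$ and $(\p_tu_n,\na^2u_n)$ is bounded in $L^2(s,T;L^2)$. Then a subsequence converges in $C_{\rm w}([0,T];L^\infty)\times L^2_{\rm loc}([0,T]\times\Om)$, for every $T$, to a weak solution $(\rho,u)$. Moreover, $D_tu_n\to D_tu$ in distributions, $u\in C([0,\infty[;L^2)$, and the momentum equation holds almost everywhere.
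\end{lem}

\begin{proof}
For $v\in C([0,T];V_n)$, let $\rho_v$ be the transport of $\chi_n*\rho_0$ by $v$. By Bernstein's inequality, the map $v\mapsto\rho_v\in C([0,T];L^\infty)$ is Lipschitz on bounded sets. Also $J_n\rho_v\ge M_1$ on $V_n$. Hence
\[
v\longmapsto J_nu_0-\int_0^t(J_n\rho_v)^{-1}J_n(\rho_vv\cdot\na v+Av)\,d\tau
\]
is a contraction on a ball for small $T$. Its fixed point solves \eqref{scheme}, and differentiating the equations shows that it is smooth. By \eqref{I}, $\|\sqrt{\rho_n}u_n\|$ is nonincreasing. So all spatial derivatives of $u_n$ stay bounded, and the solution is global.

The Arzel\`a-Ascoli theorem gives the convergence of $\rho_n$. The Aubin-Lions lemma and the bound in $L^\infty(\R^+;L^2)$ give that of $u_n$. Thus $\rho_nu_n$ and $\rho_nu_n\otimes u_n$ converge in distributions to $\rho u$ and $\rho u\otimes u$. They are bounded in $L^2(]0,T[\times\Om)$, by Ladyzhenskaya's inequality, so they converge weakly there. Passing to the limit in the continuity equation, and in \eqref{scheme} tested by $J_n\phi$, gives \eqref{class} and \eqref{weak}. Likewise $D_tu_n=\p_tu_n+\dv(u_n\otimes u_n)\to D_tu$. Formula \eqref{transport} with $\theta=u\cdot\phi$ turns \eqref{weak} into $\PP(\rho D_tu+Au)=0$, which defines $\na\Pi$.

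The bound on $\p_tu$ gives $u\in C(]0,\infty[;L^2)$. The inequality $\|\sqrt\rho u(t)\|\le\|\sqrt{\rho_0}u_0\|$ holds in the limit for almost every $t$, hence for all $t>0$. By \eqref{weak}, $\PP(\rho u)(t)\rightharpoonup\PP(\rho_0u_0)$ in $L^2$ as $t\to0$. Therefore
\[
\|\sqrt\rho(u-u_0)\|^2\le\|\sqrt{\rho_0}u_0\|^2-2(\rho u\,|\,u_0)+\|\sqrt\rho u_0\|^2\to0\qquad\text{as }t\to0.\qedhere
\]
\end{proof}

\begin{lem}\label{cont}
Let $u$ be bounded and solenoidal, with $\na u\in L^1(0,T;L^\infty)$. Let $Y=L^2$ or $Y=\mathcal H$. If $f\in C_{\rm w}([0,T];L^2)\cap L^2(0,T;Y)$ and $g=D_tf\in L^2(0,T;Y')$, then $f\in C([0,T];L^2)$.
\end{lem}

\begin{proof}
Put $f_k=\chi_k*f$ and $g_k=\chi_k*g$. Then $f_k\in C([0,T];L^2)$ and $D_tf_k=g_k+r_k$, where $r_k=u\cdot\na f_k-\chi_k*(u\cdot\na f)$. Friedrichs' commutator lemma (see \cite[Lemma II.1]{DL}) states that, for Lipschitz $u$ and $f\in L^2$, one has $\|r_k\|\lesssim\|\na u\|_\infty\|f\|$ and $\|r_k\|\to0$. So $r_k\to0$ in $L^1(L^2)$. The energy identity gives
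\begin{align*}
\|f_k-f_l\|_{L^\infty(L^2)}^2\lesssim{}&\|(f_k-f_l)(0)\|^2+\|f_k-f_l\|_{L^2(Y)}\|g_k-g_l\|_{L^2(Y')}\\
&+\|r_k-r_l\|_{L^1(L^2)}^2.
\end{align*}
Hence $(f_k)$ is a Cauchy sequence in $C([0,T];L^2)$.
\end{proof}

\section{Counterexamples given by shear flows}\label{appB}

We justify Remark \ref{rmk2}. For $U\in C_c^\infty(\R)$, the functions
\[
u=(U(x_2),0),\qquad\Pi=0,\qquad\rho=\rho_0(x_1-tU(x_2),x_2)
\]
solve (HINS), and $N_0=N_1=0$. Let $M_1<M_2$, put $M=(M_1+M_2)/2$, and fix a small $\sigma>0$.

\smallskip
(a) Take $\rho_0=M$ and a small $U\ne0$. Then $\|\na u(t)\|$ is a nonzero constant, so $u\notin L^2(\R^+;\dot H^1)$.

\smallskip
(b) Take $\rho_0=M+\sigma\zeta(x)\,x_1\sin\log\log(1/|x|)$, where $\zeta$ is a smooth cutoff supported in $\{|x|<1/4\}$ and equal to $1$ near $0$. Then $\na\rho_0\in L^\infty\cap\dot H^1$. The function $\p_1\rho_0$ has oscillation $2\sigma$ at the origin and is continuous elsewhere. Let $U$ be small and equal to a nonzero constant on $[-1,1]$. Then \eqref{old} holds and $\rho(t)$ is a translate of $\rho_0$. So $\|\na\rho(t)-\na\rho_0\|_\infty\ge\sigma$ for all small $t>0$.

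\smallskip
(c) Fix $\rho_0=M+\sigma\zeta(x_2)\sin2\pi x_1$, with $\zeta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. Fix also $U_*\in C_c^\infty(]-1,1[)$ with $\|U_*''\|_{L^2}=1$, and take $U=h\lambda^{3/2}U_*(x_2/\lambda)$ with $\lambda<1$. Then $\|U''\|_{L^2}=h$ and $\|U\|_{H^1}=O(h\lambda)$. For every $h>0$, condition \eqref{old} therefore holds when $\lambda$ is small. On $\{|x_2|<1\}$,
\[
\p_2^2\rho=-2\pi\sigma tU''\cos2\pi(x_1-tU)-4\pi^2\sigma t^2(U')^2\sin2\pi(x_1-tU).
\]
The two terms are orthogonal in $L^2(\T)$, so
\begin{equation}\label{lower}
\|\na^2\rho(t)\|\ge\sqrt2\,\pi\sigma ht.
\end{equation}
Since $R$ is fixed and $h$ is arbitrary, assertion (c) fails for every $c_1$ that is independent of the data.

Letting $c_1$ depend on the data does not help, because \cite{AGZ} asserts $e^{7c_1t}\|\p_1u\|^2\lesssim N_0^2$ with the same $c_1$. Indeed, replace $u_0$ by $(U,0)+\varepsilon v$, where $v\in H^2$ is a fixed solenoidal field with $v_{\neq}\ne0$ and $\varepsilon>0$ is small. By \eqref{estA}, $\|u(t)-u_0\|\le C\varepsilon\sqrt t\,\|\p_1v\|$. Hence, at some time $t_0>0$ independent of $U$ and $\varepsilon$,
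\[
\|\p_1u(t_0)\|\ge\|u_{\neq}(t_0)\|\ge\tfrac12\varepsilon\|v_{\neq}\|.
\]
The asserted decay then bounds $c_1$ independently of $U$ and $\varepsilon$. As $\varepsilon\to0$, the density $\rho(1)$ converges weakly to that of the shear flow. So (c) again contradicts \eqref{lower} for large $h$.

\end{document}
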